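\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Stable nonlinear waveguiding by optical vortex solitons at arbitrary guided power}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a singly charged vortex in a defocusing Kerr medium guides a fundamental mode of any power, at any strength of cross-phase modulation. The composite solitons we obtain minimize the Hamiltonian with no symmetry imposed, and those of a given power form a nonlinearly stable set. When cross-phase modulation does not exceed self-phase modulation, the soliton is unique and its existence domain is found exactly.
\end{abstract}

\maketitle

A vortex soliton is a self-trapped dark spot in a broad beam, around which the phase winds by a multiple of $2\pi$ \cite{review}. In a defocusing medium the refractive index is highest in the spot, so the soliton writes a channel for a second beam. An intense guided beam reshapes this channel, and the two travel together as a composite soliton \cite{sh}. The usefulness of such a waveguide depends on how much power it can carry and on whether it survives perturbations.

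Carlsson {\em et al.} \cite{source} mapped the radially symmetric composite solitons of a Kerr medium numerically and estimated their cutoff with trial functions. Part of the border of their existence domain was set by numerical accuracy, and they did not analyze stability. Later simulations found the same states to be robust in two-component condensates \cite{law}. Proofs exist mainly for the empty vortex, which minimizes the energy in the plane \cite{mir,gps} and in a disc \cite{disc} and is orbitally stable \cite{gps}. For a filled core, Ignat and Nguyen \cite{in} proved uniqueness and {\em local} minimality of the radial solution in a ball. Their model has a nonlinear energy that is convex in the two intensities, a property that is lost when cross-phase modulation dominates. A recent stability theorem for the coupled equations \cite{kmm} concerns one transverse dimension and solitons of zero guided power. The work closest to ours in method is Murakami's rearrangement inequality for the one-component magnetic Ginzburg--Landau vortex \cite{mur}. It already contains the idea of controlling the phase energy by the remainder in the P\'olya--Szeg\H{o} inequality.

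In this Letter we establish existence, {\em global} minimality and nonlinear stability of the filled vortex in the whole plane, for all guided powers and all coupling strengths. The key step is a rearrangement inequality for vortex beams. It is a counterpart of that of Ref.~\cite{mur} with no gauge field, and we give a short direct proof.

We start from the model of Ref.~\cite{source} for two incoherently coupled defocusing beams of equal frequency. With the background amplitude scaled to one and the envelopes written as $E_1=e^{-iz}\psi$ and $E_2=\phi$, it reads
\begin{equation}\label{nls}
\begin{aligned}
&i\psi_z+\Delta\psi+(1-|\psi|^2-\sigma|\phi|^2)\psi=0,\\
&i\phi_z+\Delta\phi-(|\phi|^2+\sigma|\psi|^2)\phi=0 .
\end{aligned}
\end{equation}
Here $\Delta$ is the transverse Laplacian and $\sigma>0$ is the ratio of cross- to self-phase modulation. For an isotropic electronic nonlinearity, linear polarizations give $\sigma=2/3$ and circular ones give $\sigma=2$. We use polar coordinates $(r,\theta)$. Integrals without a differential are area integrals, $\|\cdot\|$ is the $L^2$ norm, and $H^1$ is the space of functions with finite $\|f\|+\|\nabla f\|$.

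Fix a smooth function $V$ equal to $e^{i\theta}$ for $r\ge1$. We call $(\psi,\phi)$ {\em admissible} if $w=\psi-V$ and $\phi$ belong to $H^1$. Such fields need have no symmetry and may contain any number of vortex--antivortex pairs. The conserved quantities are the guided power $P=\|\phi\|^2$ and the Hamiltonian $H=K(\psi)+\|\nabla\phi\|^2+U$, where
\begin{align}
U&=\int\Big[\tfrac12(1-|\psi|^2)^2+\sigma|\psi|^2|\phi|^2+\tfrac12|\phi|^4\Big],\\
K(\psi)&=\lim_{R\to\infty}\Big[\int_{r<R}|\nabla\psi|^2-2\pi\ln R\Big]
=K(V)-2\,{\rm Re}\!\int\bar w\,\Delta V+\|\nabla w\|^2 .\label{K}
\end{align}
Since $\Delta V\in L^2$, the functional $K$ is continuous and weakly lower semicontinuous in $w\in H^1$.

Stationary beams $\psi=u(r)e^{i\theta}$, $\phi=v(r)e^{-i\lambda z}$ obey
\begin{equation}\label{ode}
\Delta u-\frac{u}{r^2}+(1-u^2-\sigma v^2)u=0,\qquad
\Delta v+(\lambda-v^2-\sigma u^2)v=0 .
\end{equation}
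A {\em fundamental soliton} is an admissible solution with $u,v>0$ for $r>0$. For $v=0$ there is a unique positive profile $u_0$ rising from $0$ to $1$ \cite{herve}. The linear cutoff $\lambda_0(\sigma)$ is the lowest eigenvalue of $-\Delta+\sigma u_0^2$.

Our results are the following three statements.

(i) {\em For every $\sigma>0$ and $P>0$, the Hamiltonian attains its minimum $h(P)$ over all admissible fields of power $P$. Up to a shift and two constant phases, every minimizer is a fundamental soliton with strictly increasing $u$ and strictly decreasing $v$.}

We call these solitons ground states, and measure the distance from them by
\begin{equation}\label{d}
d=\inf\Big\{\big\||\tilde\psi|^2-u^2\big\|+\big\|e^{-r}(\tilde\psi-ue^{i\theta+i\alpha})\big\|+\big\|\tilde\phi-ve^{i\beta}\big\|_{H^1}\Big\}.
\end{equation}
The infimum runs over all shifts $(\tilde\psi,\tilde\phi)$ of $(\psi,\phi)$, all phases $\alpha,\beta$, and all ground states $(u,v)$ of power $P$.

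(ii) {\em The ground states are stable. For every $\varepsilon>0$ there is a $\delta>0$ such that any admissible input with $d<\delta$, $|\|\phi\|^2-P|<\delta$ and $H<h(P)+\delta$ propagates for all $z$ with $d<\varepsilon$. This covers all small $H^1$ perturbations of a ground state.}

(iii) {\em Ground states have $\lambda<\sigma$, and $\lambda\to\lambda_0(\sigma)$ as $P\to0$. For $\sigma\le1$ the ground state is the only fundamental soliton of power $P$. In this case $\lambda(P)$ is continuous and strictly increasing, and fundamental solitons exist precisely for}
\begin{equation}\label{domain}
\lambda_0(\sigma)<\lambda<\sigma .
\end{equation}
{\em For $\sigma>1$ there are constants $c,C>0$, depending only on $\sigma$, such that all ground states of large power satisfy}
\begin{equation}\label{wall}
c\,P^{-1/2}\le\lambda-1\le C\,P^{-1/2}.
\end{equation}

We first recall some facts about rearrangements \cite{ll}. For $f\ge0$, let $f^*(r)$ be the nonincreasing radial function whose superlevel sets have the same areas as those of $f$. The map $f\mapsto f^*$ does not increase $L^2$ distances, and it preserves the $H^1$ and Lipschitz classes. By the Hardy--Littlewood inequality, $\int fg$ is largest when $f$ and $g$ are rearranged in the same order and smallest when they are rearranged in opposite orders.

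At a radius $a$ where $f^{*\prime}(a)\ne0$, the set $\{f>f^*(a)\}$ has area $\pi a^2$. We write its perimeter as $2\pi a+D(a)$, where $D\ge0$ by the isoperimetric inequality. For $f\in H^1$, the P\'olya--Szeg\H{o} inequality holds with the remainder
\begin{equation}\label{ps}
\|\nabla f\|^2-\|\nabla f^*\|^2\ge2\int_0^\infty f^{*\prime}(a)^2D(a)\,da .
\end{equation}
To see this, choose a function $k$ with $k(f^*)=|f^{*\prime}|$ almost everywhere, and integrate $|\nabla f|^2\ge2k(f)|\nabla f|-k(f)^2$. Equality of areas gives $\int k(f)^2=\|\nabla f^*\|^2$, and the coarea formula gives $\int k(f)|\nabla f|=\int_0^\infty f^{*\prime2}(2\pi a+D)\,da$.

Now take an admissible $\psi$, put $\rho=\min(|\psi|,1)$, and let $u=1-(1-\rho)^*$ be the increasing rearrangement of $\rho$. We claim that $ue^{i\theta}$ is admissible and that
\begin{equation}\label{main}
K(ue^{i\theta})\le K(\psi).
\end{equation}
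The difficulty is that a noncircular core can have less phase energy than a circular one of equal area. We shall show that this saving never exceeds the right-hand side of Eq.~(\ref{ps}).

Suppose first that $\psi$ is smooth and equals $e^{i\theta}$ for $r\ge R$. Then $\psi$ has a zero, and $u$ is Lipschitz with $u(0)=0$ and $u(R)=1$. Let $q=|\nabla(\psi/|\psi|)|$ be the modulus of the phase gradient, so that $|\nabla\psi|^2\ge|\nabla\rho|^2+\rho^2q^2$. Order the points of the disc $r<R$ by increasing $\rho$, breaking ties measurably. This gives a label $s(x)$ with $\rho=u(s)$ and ${\rm area}\{s<a\}=\pi a^2$. Outside the disc we put $s=r$.

By Sard's theorem, for almost every $a$ with $u'(a)>0$ the set $\Omega=\{\rho<u(a)\}$ is bounded by finitely many smooth curves. Fix such an $a$. Then $\Omega$ coincides with $\{s<a\}$ up to zero area, contains all the zeros of $\psi$, and has perimeter $2\pi a+D$. Here $D=D(a)$ is the quantity in Eq.~(\ref{ps}) for $f=1-\rho$. For every $t>a$ there is a set $G$ outside $\Omega$ with
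\begin{equation}\label{grow}
{\rm area}\,G\le\pi(t^2-a^2),\qquad \int_Gq\ge2\pi(t-a)-D .
\end{equation}

If $2\pi(t-a)\le D$, the empty set will do. Otherwise we construct $G$ by the vortex-ball growth of Sandier and Jerrard \cite{balls}, with convex sets in place of balls. Replace each component of $\Omega$ by its closed convex hull. Whenever two of the sets meet, replace them by the convex hull of their union. In the plane neither operation increases the total perimeter. We arrive at disjoint convex sets that cover $\Omega$. The winding numbers of $\psi$ on their boundaries add up to one, so at least one is nonzero.

Move the boundary of that set outwards at unit normal speed. In a time $\tau$ its perimeter grows by $2\pi\tau$. The phase changes by at least $2\pi$ along each intermediate curve, so the swept region contributes at least $2\pi\tau$ to $\int q$. When the set touches another, merge as before, choose again a set with nonzero winding number, and continue. Each merger lowers the number of sets, so there are finitely many mergers. Stop at the total time $t-a-D/2\pi$. The perimeters then add up to at most $2\pi t$, so the areas add up to at most $\pi t^2$. The swept regions are disjoint from each other and from $\Omega$, and their union satisfies Eq.~(\ref{grow}).

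Next, let $\omega(r)$ be a weight on $r\ge a$ such that $\omega(a)=1$, $\omega$ is nonincreasing and $r\omega$ is nondecreasing. Take $T>R$ and put $q_T=\max(q,1/T)$ on $\{a<s<T\}$. Let $Q(r)$ be the nonincreasing rearrangement of $q_T$ on the annulus $a<r<T$. Since $q\le1/T$ for $r\ge T$, any part of $G$ lying there can be traded for an equal area inside, where $q_T\ge1/T$. Hence Eq.~(\ref{grow}) gives
\[
M(t)\equiv\int_{a<r<t}\Big(Q-\frac1r\Big)\ge-D\qquad(a\le t\le T).
\]
We apply the Hardy--Littlewood inequality, then the bound $Q^2\ge r^{-2}+2r^{-1}(Q-r^{-1})$, and then integrate by parts:
\[
\int_{a<s<T}s\,\omega(s)\,q_T^2-\int_{a<r<T}\frac{\omega}{r}
\ge\int_{a<r<T}r\omega\Big(Q^2-\frac1{r^2}\Big)
\ge2\omega(T)M(T)-2\int_a^TM\,d\omega\ge-2D .
\]
On the left, the contributions of $R<r<T$ cancel. Letting $T\to\infty$, we obtain
\begin{equation}\label{elem}
\int_{a<s<R}s\,\omega(s)\,q^2\ge\int_{a<r<R}\frac{\omega}{r}-2D(a).
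\end{equation}

The function $b=u^2/r$ is a superposition of such weights. With $b'_\pm=\max(\pm b',0)$, we have
\begin{equation}
b(r)=\int_0^rb'_+(a)\,\omega_a(r)\,da,\qquad
\omega_a(r)=\exp\Big(-\int_a^r\frac{b'_-(t)}{b(t)}\,dt\Big).
\end{equation}
This is the solution formula for $b'=b'_+-(b'_-/b)\,b$, started at the last zero of $u$, where $b\to0$. Each $\omega_a$ is nonincreasing, and $r\omega_a$ is nondecreasing because $b'/b=2u'/u-1/r\ge-1/r$. Also, $b'(a)>0$ requires $u'(a)>0$. We may therefore take $\omega=\omega_a$ in Eq.~(\ref{elem}), multiply by $b'_+(a)$ and integrate over $a$:
\[
\int_{r<R}\rho^2q^2\ge\int_{r<R}\frac{u^2}{r^2}-2\int_0^Rb'_+D\,da .
\]
Adding Eq.~(\ref{ps}) for $f=1-\rho$ yields
\begin{equation}
K(\psi)-K(ue^{i\theta})\ge2\int_0^R\big(u'^2-b'_+\big)D\,da .
\end{equation}
The integrand is nonnegative, because
\begin{equation}
u'^2-b'=\Big(u'-\frac ur\Big)^2 .
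\end{equation}
This proves Eq.~(\ref{main}) for smooth $w$ of compact support. A general $w$ is an $H^1$ limit of such functions. The corresponding $u_je^{i\theta}-V$ converge in $L^2$ and, by Eq.~(\ref{K}), are bounded in $H^1$. Lower semicontinuity then gives Eq.~(\ref{main}) in general.

We turn to the coupled beams. The functional $F=H-\sigma\|\phi\|^2$ consists of five terms,
\begin{equation}\label{F}
F=K(\psi)+\|\nabla\phi\|^2+\tfrac12\big\|1-|\psi|^2\big\|^2+\tfrac12\int|\phi|^4-\sigma\int(1-|\psi|^2)|\phi|^2 .
\end{equation}
Replace $(\psi,\phi)$ by $(ue^{i\theta},v)$ with $v=|\phi|^*$. The power is unchanged. By Eqs.~(\ref{ps}) and (\ref{main}) and the Hardy--Littlewood inequality, {\em none of the five terms increases}, whatever the value of $\sigma>0$. With $n=1-u^2$ we also have
\begin{equation}\label{Krad}
K(ue^{i\theta})=\int u'^2+\int_{r<1}\frac{u^2}{r^2}-\int_{r>1}\frac{n}{r^2}\ge-\sqrt\pi\,\|n\| .
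\end{equation}
Consequently, every admissible field satisfies
\begin{equation}\label{low}
H\ge\|\nabla\phi\|^2+U-\sqrt{2\pi U}.
\end{equation}

To construct a ground state, we minimize $F$ under the relaxed constraint $\|\phi\|^2\le P$. A minimizing sequence can be taken to consist of rearranged pairs $(u_j,v_j)$. By Eqs.~(\ref{Krad}) and (\ref{low}), $1-u_j$ and $v_j$ are bounded in $H^1$. Being radial, they converge along a subsequence weakly in $H^1$ and strongly in $L^4$ \cite{strauss}. The two negative terms, $-\sigma\int n_jv_j^2$ and $-\int_{r>1}n_j/r^2$, then converge, and the other terms are lower semicontinuous. So the limit $(u,v)$ is a minimizer among all admissible fields. It is therefore smooth and solves Eqs.~(\ref{ode}) for some $\lambda$. Uniqueness for the radial initial-value problem gives $u>0$ for $r>0$ and $u'(0)>0$.

No power is lost in this limit, thanks to the slowly decaying tail of the vortex. Dividing the first of Eqs.~(\ref{ode}) by $u$ and integrating, we find
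\[
\int_{1<r<R}n=2\pi\ln R+\int_{1<r<R}\Big(\sigma v^2-\frac{u'^2}{u^2}\Big)-2\pi\Big[\frac{ru'}{u}\Big]_1^R .
\]
Since $u$ is monotone and bounded, $Ru'(R)\to0$ along a sequence of radii, and thus $\int n=\infty$. Let $L=-\Delta+\sigma u^2+v^2$, and let $\chi$ be a cutoff function of fixed shape in $r/R$, with $0\le\chi\le1$ and $\chi=1$ for $r<R$. The norm $\|\nabla\chi\|$ does not depend on $R$, so for large $R$
\begin{equation}\label{bind}
\int\chi(L-\sigma)\chi\le\|\nabla\chi\|^2+P-\sigma\int_{r<R}n<0 .
\end{equation}
Replacing $v$ by $v+i\epsilon\chi$ changes $F$ by $\epsilon^2\int\chi(L-\sigma)\chi+O(\epsilon^4)$. This would contradict minimality if $\|v\|^2<P$. Hence $\|v\|^2=P$, and $h(P)$ is attained.

It follows that $v>0$, so $\lambda$ is the lowest eigenvalue of $L$, and $\lambda<\sigma$ by Eq.~(\ref{bind}). The profiles are analytic for $r>0$ and nonconstant, so $u'$ and $v'$ vanish only at isolated radii. Finally, the power and each of the semicontinuous terms must converge along the minimizing sequence, which gives
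\begin{equation}\label{strong}
\|v_j-v\|_{H^1}\to0,\qquad\|n_j-n\|\to0 .
\end{equation}

Next, we examine an {\em arbitrary} admissible sequence $(\psi_j,\phi_j)$ of power $P$ with $H\to h(P)$, passing to subsequences freely. Its rearrangements are also minimizing, and they converge to a ground state $(u,v)$ as in Eq.~(\ref{strong}). The decrease of each term of Eq.~(\ref{F}) under rearrangement must tend to zero. From this we deduce in turn the convergence of the guided beam, of the vortex intensity and of the vortex phase.

For the guided beam, we have $\|\nabla\phi_j\|\to\|\nabla v\|$. Equation~(\ref{ps}) for $f=|\phi_j|$, together with $v_j'\to v'\ne0$ almost everywhere, gives $D_j(a)\to0$ for almost every $a$. By the quantitative isoperimetric inequality \cite{fmp}, a set of area $\pi a^2$ and perimeter $2\pi a+D$ differs from some disc of radius $a$ by an area at most ${\rm const}\cdot(a^3D)^{1/2}$. Apply this to the nested sets $\{|\phi_j|>v_j(a)\}$, and shift the fields so that the disc for one such radius $a_0$ is centered at the origin. For almost every $a>a_0$, the corresponding set then lies in $r<3a$ up to a vanishing area. Since $\phi_j$ is bounded in $L^4$,
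\[
\limsup_j\int_{r>3a}|\phi_j|^2\le\int_{r>a}v^2 .
\]
Thus $\phi_j$ converges in $L^2$ to some $\phi$ with $|\phi|^*=v$ and $\|\nabla v\|\le\|\nabla|\phi|\|\le\|\nabla\phi\|\le\|\nabla v\|$. The Brothers--Ziemer theorem \cite{bz} states that $f$ is a shift of $f^*$ if $\|\nabla f\|=\|\nabla f^*\|$ and $f^{*\prime}\ne0$ almost everywhere. After one more shift, therefore, $|\phi|=v$. Equality of the gradient norms forces $\phi=ve^{i\beta}$ and $\phi_j\to\phi$ in $H^1$.

For the intensity, put $g_j=1-|\psi_j|^2$ and let $g$ be its weak $L^2$ limit. The third and fifth terms of Eq.~(\ref{F}) give $\|g_j\|\to\|n\|$ and $\int gv^2=\int nv^2$. The function $I(a)=\int_{r<a}(n-g)$ is nonnegative by the Hardy--Littlewood inequality, while
\[
\int_0^\infty|(v^2)'(a)|\,I(a)\,da=\int(n-g)v^2=0 .
\]
So $I\equiv0$, which means that the angular average of $g$ is $n$. Then $\int gn=\|n\|^2$, and $\|g_j-n\|\to0$.

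For the phase, we use the fact that no local change of $\psi_j$ can lower $H$ by more than $o(1)$. Let $\zeta$ be a smooth function with $0\le\zeta\le1$ that vanishes on a given disc and equals one outside a larger disc. Replacing $\psi_j$ by $\zeta\psi_j$ changes $U$ by a bounded amount, and it changes $K$ by $\int(\zeta^2-1)|\nabla\psi_j|^2-\int|\psi_j|^2\zeta\Delta\zeta$. Hence $\psi_j$ is bounded in $H^1$ on every disc. It converges there, weakly in $H^1$ and strongly in $L^4$, to a field $\psi$ with $|\psi|=u$.

The change of $H$ caused by adding a fixed smooth function of compact support to $\psi_j$ also converges, and its limit is nonnegative. So $\psi$ is a smooth solution of $\Delta\psi+(1-u^2-\sigma v^2)\psi=0$. Multiplying by $\bar\psi$, taking the real part and comparing with Eqs.~(\ref{ode}), we get $|\nabla(\psi/u)|=1/r$. Since $u'(0)>0$, the only zero of $\psi$ is nondegenerate and has winding number $\pm1$. On every circle around it, this winding uses up the whole available phase gradient, and so
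\begin{equation}\label{pm}
\psi=ue^{\pm i\theta+i\alpha}.
\end{equation}
Now apply these conclusions to the constant sequence formed by any minimizer. The shifts stay bounded because the guided beam is localized, and admissibility selects the upper sign. This completes the proof of (i).

Stability follows by the argument of Cazenave and Lions \cite{cl}. Written for $(w,\phi)$, Eqs.~(\ref{nls}) have a smooth source term in $H^1$ and a polynomial nonlinearity of degree three with smooth bounded coefficients. The standard local theory \cite{kato} gives a unique solution that is continuous in $H^1$, conserves $P$ and $H$, and exists as long as its $H^1$ norm stays finite. By Eq.~(\ref{low}), $U$ and $\|\nabla\phi\|$ remain bounded. The equation for $w$ gives
\[
\Big|\frac{d\|w\|}{dz}\Big|\le\big\|\Delta V+(1-|\psi|^2-\sigma|\phi|^2)V\big\|\le{\rm const},
\]
and $\|\nabla w\|$ is then controlled by $K\le H$ and Eq.~(\ref{K}). So the solution exists for all $z$.

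Let $d_-$ be the distance (\ref{d}) with $\theta$ replaced by $-\theta$. By Eq.~(\ref{low}), multiplying $\phi$ by a factor that tends to one changes a bounded $H$ by $o(1)$. Therefore $h$ is continuous, and the convergence proved above extends to sequences whose power only tends to $P$. For small enough $\delta$, conservation of $P$ and $H$ thus implies $\min(d,d_-)<\varepsilon$ at every $z$.

The two distances cannot both be arbitrarily small. Indeed, suppose that both tend to zero along a sequence. The ground states involved converge by Eq.~(\ref{strong}), and the two shifts stay a bounded distance apart because the guided beams must overlap. In the limit a vortex would equal a shifted antivortex, which is impossible. Since $d$ and $d_-$ are continuous in $z$, for small $\varepsilon$ a solution that starts with $d<\varepsilon$ keeps $d<\varepsilon$. This proves (ii).

It remains to locate the solitons in the plane $(\sigma,\lambda)$. As $P\to0$, a trial field gives $\limsup h(P)\le h(0)$, whereas a ground state has $h(P)\ge H(ue^{i\theta},0)+\frac12\|v^2\|^2$. Hence $\|v^2\|\to0$, and the profiles $u$ form a minimizing sequence for the empty vortex. The compactness argument above then gives $\|u^2-u_0^2\|\to0$. In two dimensions the bottom of the spectrum of $L$ is continuous under $L^2$ changes of the potential, so $\lambda\to\lambda_0(\sigma)$.

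For large powers we use a virial identity. Evaluate $H-\lambda\|\phi\|^2$ on the profiles $u(r/\ell)$ and $\mu v(r/\ell)$. At $\ell=\mu=1$ it is stationary in $\mu$, by the second of Eqs.~(\ref{ode}). It is also stationary along the curve of constant power $\mu=1/\ell$, by minimality. So it is stationary in $\ell$ at $\mu=1$, where it equals $K-2\pi\ln\ell+\|\nabla v\|^2+\ell^2(U-\lambda P)$. This gives
\begin{equation}\label{vir}
\lambda P=U-\pi .
\end{equation}

Consider $\sigma\le1$. Then $U-\sigma P=\int(\frac12n^2+\frac12v^4-\sigma nv^2)\ge0$, so that $\sigma-\pi/P\le\lambda<\sigma$. To prove uniqueness we use the device of Brezis and Oswald \cite{bo}; a related convexity argument is used in a ball in Ref.~\cite{in}. For two fundamental solitons, put $X=u_1^2-u_2^2$ and $Y=v_1^2-v_2^2$. Multiply $\Delta u_1/u_1-\Delta u_2/u_2$ by $X$ and $\Delta v_1/v_1-\Delta v_2/v_2$ by $Y$, add, and integrate by parts. With Eqs.~(\ref{ode}) this yields
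\begin{multline}
\int\Big[(u_1^2+u_2^2)\Big|\nabla\ln\frac{u_1}{u_2}\Big|^2+(v_1^2+v_2^2)\Big|\nabla\ln\frac{v_1}{v_2}\Big|^2+X^2+2\sigma XY+Y^2\Big]\\
=(\lambda_1-\lambda_2)(P_1-P_2).
\end{multline}
The boundary term $2\pi r[X\,\partial_r\ln(u_1/u_2)+Y\,\partial_r\ln(v_1/v_2)]$ vanishes at $r=0$. It is integrable in $r$ at infinity, because $X$ and $u_i'$ are square integrable, $Y$ is integrable, and $v_i'/v_i$ is bounded by Harnack's inequality. It therefore tends to zero along a sequence of radii.

For $\sigma\le1$ the integrand is nonnegative. It vanishes identically only if $u_1/u_2$ is constant, which forces $X=0$ and then $Y=0$. So distinct solitons have $(\lambda_1-\lambda_2)(P_1-P_2)>0$. There is thus one fundamental soliton for each $P$, and $\lambda(P)$ is strictly increasing. It is continuous by Eqs.~(\ref{strong}) and (\ref{vir}), and its limits at $P\to0$ and $P\to\infty$ give Eq.~(\ref{domain}).

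For $\sigma>1$, we write Eq.~(\ref{vir}) as
\begin{equation}\label{S}
(\lambda-1)P=S-\pi,\qquad S=U-P=\int\Big[\tfrac12(n-v^2)^2+(\sigma-1)u^2v^2\Big].
\end{equation}
Below, $c$ and $C$ denote positive constants that depend only on $\sigma$. Take a trial pair in which $v$ falls linearly from $1$ to $0$ on $(\ell-1,\ell)$ and $u$ rises linearly from $0$ to $1$ on $(\ell,\ell+1)$, with $\ell$ fixed by the power. For large $P$ it gives $h(P)\le P+C\sqrt P$, and then Eq.~(\ref{low}) gives $S\le C\sqrt P$.

For the opposite bound, note that $v^2\le\lambda<\sigma$ by the equation at the maximum of $v$. Thus $\Delta(ue^{i\theta})$ is bounded uniformly in $P$, and so is $u'$. Let $r_0$ be the radius at which $u^2=1/2$. On an annulus $r_0<r<r_0+c$ we have $1/2\le u^2\le3/4$, and there the integrand of $S$ exceeds a positive constant whatever the value of $v$. So $S\ge cr_0$. Splitting the power at $r_0$, we find
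\[
P\le\sigma\pi r_0^2+\frac{2S}{\sigma-1}\le C(S^2+S).
\]
Hence $S\ge c\sqrt P$ for large $P$. With Eq.~(\ref{S}) this proves Eq.~(\ref{wall}) and completes the proof of (iii).

The ground states therefore never disappear at a finite power, and $\lambda\to\min(\sigma,1)$ as $P\to\infty$. Reference~\cite{source} distinguishes the cases $\sigma<2$ and $\sigma>2$, in which the guided mode grows with increasing and decreasing $\lambda$, respectively. At high power the dividing value is $\sigma=1$. Moreover, $\lambda_0(1)<1$ by Eq.~(\ref{bind}) with $v=0$, so $\lambda_0<1$ on an interval of $\sigma$ above one. There $\lambda$ starts below one, exceeds it, and returns to it from above. The dependence of $\lambda$ on $P$ is then not monotonic, yet the ground states are stable at every power.

Statements (i) and (ii) extend to defocusing beams of different frequencies. Let $\eta$ be the squared frequency ratio and $\kappa$ the ratio of wave numbers, as in Ref.~\cite{source}, and scale both envelopes by $\eta^{1/2}$. Then $\sigma$ becomes $\eta\sigma$, the term $|\phi|^4$ acquires the factor $\eta^2$, and $\phi_z$ acquires the factor $\kappa$. None of these changes affects the proofs.

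Inequality (\ref{main}) also applies to unit vector fields $m$ in the unit disc with boundary value $(e^{i\theta},0)$. Extend $m$ by this value and take $\psi=m_1+im_2$ and $\phi=m_3$. Rearrangement preserves the unit length, the boundary value and the integral of any function of $m_3^2$, and it does not increase $\int|\nabla m|^2$. The radial minimizer of the micromagnetic energy of Ref.~\cite{in} is therefore a global minimizer. This settles the two-dimensional case of a question left open there.

In conclusion, we have shown that a singly charged vortex in a defocusing Kerr medium forms a stable composite soliton with a fundamental mode of any power, at any strength of cross-phase modulation. For $\sigma\le1$ these solitons are unique and fill exactly the domain (\ref{domain}). For $\sigma>1$ we have determined both ends of the family. We have not proved uniqueness at a given power in that range, so stability there refers to the set of ground states. Guided modes that carry a topological charge, and the focusing case, are not covered by our argument.

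\begin{thebibliography}{99}
\bibitem{review} Yu. S. Kivshar and B. Luther-Davies, Phys. Rep. {\bf 298}, 81 (1998).
\bibitem{sh} A. P. Sheppard and M. Haelterman, Opt. Lett. {\bf 19}, 859 (1994).
\bibitem{source} A. H. Carlsson, J. N. Malmberg, D. Anderson, M. Lisak, E. A. Ostrovskaya, T. J. Alexander, and Yu. S. Kivshar, {\em Linear and nonlinear waveguides induced by optical vortex solitons}, arXiv:patt-sol/9909009.
\bibitem{law} K. J. H. Law, P. G. Kevrekidis, and L. S. Tuckerman, Phys. Rev. Lett. {\bf 105}, 160405 (2010).
\bibitem{mir} P. Mironescu, C. R. Acad. Sci. Paris, S\'er. I {\bf 323}, 593 (1996).
\bibitem{gps} P. Gravejat, E. Pacherie, and D. Smets, arXiv:2106.02511.
\bibitem{disc} H.-G. Chen, Y. Liu, J. Wei, and W. Yang, arXiv:2608.15957; R. Ignat and L. Nguyen, arXiv:2609.35398.
\bibitem{in} R. Ignat and L. Nguyen, arXiv:2111.07669.
\bibitem{kmm} M. Kowalczyk, J. Mederski, and I. Miranda, arXiv:2610.24261.
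\bibitem{mur} K. Murakami, arXiv:2612.37158.
\bibitem{ll} E. H. Lieb and M. Loss, {\em Analysis}, 2nd ed. (AMS, Providence, 2001); A. Baernstein II, {\em Symmetrization in Analysis} (Cambridge University Press, 2019).
\bibitem{balls} E. Sandier, J. Funct. Anal. {\bf 152}, 379 (1998); R. L. Jerrard, SIAM J. Math. Anal. {\bf 30}, 721 (1999).
\bibitem{herve} R.-M. Herv\'e and M. Herv\'e, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire {\bf 11}, 427 (1994).
\bibitem{strauss} W. A. Strauss, Commun. Math. Phys. {\bf 55}, 149 (1977).
\bibitem{fmp} N. Fusco, F. Maggi, and A. Pratelli, Ann. of Math. {\bf 168}, 941 (2008).
\bibitem{bz} J. E. Brothers and W. P. Ziemer, J. Reine Angew. Math. {\bf 384}, 153 (1988).
\bibitem{cl} T. Cazenave and P.-L. Lions, Commun. Math. Phys. {\bf 85}, 549 (1982).
\bibitem{kato} T. Kato, Ann. Inst. H. Poincar\'e Phys. Th\'eor. {\bf 46}, 113 (1987); for a vortex background, see F. Bethuel and D. Smets, Differential Integral Equations {\bf 20}, 325 (2007).
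\bibitem{bo} H. Brezis and L. Oswald, Nonlinear Anal. {\bf 10}, 55 (1986).
\end{thebibliography}

\end{document}
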